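\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\DP}{\check{\mathbb{P}}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Algebraic billiards]{Algebraic billiards: degree growth and the Birkhoff problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

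\begin{abstract}
We study the growth of degrees for billiards in a plane algebraic curve. We
compute the dynamical degree for a very general curve of each degree, proving a
conjecture of Weinreich. We also find all irreducible curves, with arbitrary
singularities, for which it is minimal. The only real ones are the conics.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's conjecture predicts that ellipses are the only convex billiard
tables with integrable dynamics. (See \cite{KS,BM2} for results on smooth
tables.) If the boundary is algebraic, then the billiard map extends to a
correspondence on a complex surface \cite{G0,W1}, and its distance from
integrability can be measured by the growth of degrees under iteration. We
determine this growth for a typical curve, and we determine the curves for which
it is as slow as possible.

Let $(X,Y)$ be Euclidean coordinates on the plane and let $z=X+iY$, $w=X-iY$.
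The lines $z={\rm const}$ and $w={\rm const}$ are called {\em isotropic}, and
their two points at infinity are the {\em circular points}. Throughout the
paper, $C\subset\C^2$ is an irreducible curve of degree $d\geq2$, and $\tC$ is
the normalization of its closure in $\PP^2$. We write lines as
\[
z=\tau w+c,
\]
so that $(\tau,c)$ are affine coordinates on the dual plane $\DP$. The slope of
$C$ is the rational function $t=dz/dw$ on $\tC$.

The phase space for billiards in $C$ is the ruled surface
\[
S=\{(x,\ell)\in\tC\times\DP \,:\, x\in\ell\}.
\]
Its projection $\pi:S\to\DP$ is finite of degree $d$. The {\em secant
correspondence} $s$ sends $(x,\ell)$ to the other $d-1$ points in the same fiber
of $\pi$. The {\em reflection} is the birational involution
\begin{equation}\label{EQN:REFLECTION}
r(x,\tau)=\left(x,\,t(x)^2/\tau\right).
\end{equation}
For a real line at angle $\varphi$ we have $\tau=e^{2i\varphi}$, so this is the
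usual law of reflection. The {\em billiard correspondence} is $B=r\circ s$. We
denote its first dynamical degree by
\[
\lambda_1(C)=\lim_{n\to\infty}(\deg B^n)^{1/n};
\]
see \S\ref{SEC:BACKGROUND}. Since $B^n$ has $(d-1)^n$ branches, one always has
$\lambda_1(C)\geq d-1$. The normalized algebraic entropy of the billiard is
$\log(\lambda_1(C)/(d-1))$.

Let $\rho_d$ be the largest real root of
\begin{equation}\label{EQN:CUBIC}
\lambda^3-(2d^2-d-3)\lambda^2+(2d^2-4d+3)\lambda-(d-1).
\end{equation}
For example, $\rho_2=1$ and $\rho_3\approx11.21$. Weinreich \cite{W1} proved
that $\lambda_1(C)\leq\rho_d$ for smooth curves in general position. In
\cite{W2} he obtained a smaller lower bound for generic curves, also quadratic in
$d$, by specializing to the Fermat hyperbola. He expected the upper bound to be
sharp:

\begin{conj}\label{CONJ:GENERIC}
A very general curve $C$ of degree $d$ has $\lambda_1(C)=\rho_d$.
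\end{conj}

At the other extreme is the form that Birkhoff's question takes when
integrability means zero algebraic entropy.

\begin{problem}\label{PROB:BIRKHOFF}
For which curves is $\lambda_1(C)=d-1$?
\end{problem}

The closest results assume that a first integral is given. Following work of
Bolotin \cite{BOL}, Bialy--Mironov \cite{BM1} and Glutsyuk \cite{G1} proved that
a smooth table with a first integral polynomial in the velocity is a conic. See
\cite{G2} for rational integrals. These results do not settle Problem
\ref{PROB:BIRKHOFF}, because its hypothesis does not supply an integral. In fact,
its answer includes curves other than conics.

\begin{defn}
A {\em spiral} is a curve $(z-p)^a=k(w-q)^b$, where $a,b$ are non-zero coprime
integers, $p,q\in\C$, and $k\in\C^*$.
\end{defn}

\noindent
These are the algebraic members of the complexified family of logarithmic
spirals.

\vspace{0.1in}
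Our results are as follows. In \S\ref{SEC:GENERIC} we prove Conjecture
\ref{CONJ:GENERIC}:

\begin{thm}\label{THM:GENERIC}
Let $d\geq3$. Outside a countable union of proper subvarieties in the space of
curves of degree $d$, we have $\lambda_1(C)=\rho_d$. In particular, this holds
for almost every real curve of degree $d$.
\end{thm}

In \S\ref{SEC:LOCAL} and \S\ref{SEC:MINIMAL} we solve Problem
\ref{PROB:BIRKHOFF}, with no assumption on the singularities of $C$ or on its
position at infinity:

\begin{thm}\label{THM:MINIMAL}
An irreducible curve $C$ of degree $d\geq2$ has $\lambda_1(C)=d-1$ if and only if
it is a conic or a spiral.
\end{thm}

\begin{cor}\label{COR:REAL}
Suppose that $C$ is defined by a real polynomial in $X,Y$, or that its closure in
$\PP^2$ is smooth. Then billiards in $C$ has zero algebraic entropy if and only
if $C$ is a conic.
\end{cor}

As a by-product we find that conics and spirals are the only curves whose
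billiard preserves a pencil of curves in $\DP$ (Corollary \ref{COR:PENCIL}). This
gives an independent proof of the theorem of Bialy--Mironov and Glutsyuk for a
planar table bounded by an irreducible algebraic curve. We make no claim about
Birkhoff's conjecture for non-algebraic tables.

\vspace{0.1in}
One of our methods comes from the computation by Pujals and Roeder \cite{PR} of the
dynamical degree of two-dimensional Blaschke products. They control the orbits of
all collapsed curves by degenerating a parameter until these orbits are trapped
at the origin, away from the indeterminacy. This is how we prove Theorem
\ref{THM:GENERIC}. Our trap is a neighborhood of the node of $z^d+w^d+zw=0$, whose
two branches are modeled on monomial maps. They also obtain a lower bound, valid
for all parameters, by restricting the dynamics to an invariant locus. Our proof
of Theorem \ref{THM:MINIMAL} loosely resembles this, in that it restricts an
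invariant class to the two pencils of isotropic lines.

Other ideas that we borrow are the spectral theory of \cite{BFJ,CAN}, the study of
branches of $C$ through quasi-homogeneous models \cite{TAB,BM1,GS,G1}, and the
dichotomy between correspondences with and without a core \cite{MOC,KRI}. The
role of the isotropic tangent lines, and the polynomial (\ref{EQN:CUBIC}), are due
to Weinreich.

\section{Dynamical degrees and classes on all blow-ups}\label{SEC:BACKGROUND}

The material before Proposition \ref{PROP:OPERATOR} is standard; see
\cite{BFJ,CAN}. The proposition adapts an argument from \cite{BFJ} to our
correspondence.

Let $K$ be the function field of a complex projective surface. A {\em class} is a
family of real numerical classes $\theta_Y$, one for each smooth model $Y$ of
$K$, that is compatible with push-forward. It is {\em nef} if every $\theta_Y$ is
nef. Each point $q$ of $Y$, possibly infinitely near, has an exceptional class
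$E_q$. These classes are orthogonal and $E_q^2=-1$. The Picard--Manin space
\[
\HH(K)=N^1(Y)_\R\oplus\Big\{\sum m_qE_q \,:\, \sum m_q^2<\infty\Big\}
\]
is a Hilbert space that does not depend on $Y$. We use three facts.
\begin{itemize}
\item The intersection form is Lorentzian. Thus the orthogonal complement of a
class of positive square is negative definite, and two non-zero orthogonal classes
of non-negative square are proportional.
\item The nef classes form a closed convex cone in $\HH(K)$, and they have
non-negative square. If $h$ is nef with $h^2>0$, then the norm of a nef class
$\theta$ is comparable to $\theta\cdot h$, and nef classes satisfy
\begin{equation}\label{EQN:HODGE}
(\theta\cdot\theta')\,h^2\leq2\,(\theta\cdot h)(\theta'\cdot h).
\end{equation}
\item A dominant rational map $\pi$ of degree $d$ between surfaces induces bounded
adjoint operators $\pi^*$ and $\pi_*$. They are functorial, they preserve nef
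classes, and $\pi_*\pi^*=d$.
\end{itemize}

From now on $K=\C(\tau,c)$ and $L=\C(C)(\tau)$ are the function fields of $\DP$
and $S$. We let $H$ be the class of a line in $\DP$ and $h=\pi^*H$. The graph of
$s$ is the complement of the diagonal in $S\times_{\DP}S$. Therefore the
pull-backs by $s$ and $B$, which preserve nef classes, are
\[
s^*=\pi^*\pi_*-{\rm id}, \qquad B^*=s^*r^*.
\]
On $\HH(L)$ we have $(B^n)^*=(B^*)^n$. We set $\deg B^n=(B^*)^nh\cdot h$, which
gives the usual dynamical degree of a correspondence \cite{DS,TRU}.

\begin{rmk}
In \cite{W1} the lines are oriented, which amounts to using a coordinate $u$ with
$u^2=\tau$ and the reflection $u\mapsto t/u$. Pull-back by this double cover
intertwines the two operators $B^*$, so the dynamical degrees agree.
\end{rmk}

It is more convenient to work with the self-adjoint operator
\[
T=\pi_*r^*\pi^*:\HH(K)\to\HH(K).
\]

\begin{prop}\label{PROP:OPERATOR}
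Let $\lambda=\lambda_1(C)$. Then $\lambda\geq d-1$, and:
\begin{enumerate}
\item[(a)] If $\theta\neq0$ is an eigenvector of $T$ with $\theta^2\geq0$, then
its eigenvalue is $\lambda+(d-1)/\lambda$. There is a nef such $\theta$.
\item[(b)] We have $\lambda=d-1$ if and only if there is a non-zero nef class
$\theta\in\HH(K)$ with $r^*\pi^*\theta=\pi^*\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d_n=\deg B^n$. The operator $s^*$ equals $d-1$ on $\pi^*\HH(K)$ and $-1$ on
its negative definite complement $\ker\pi_*$. Since $r^*$ is an isometry,
$(B^*\vartheta)^2\geq(d-1)^2\vartheta^2$ for all $\vartheta$. By the Hodge
inequality, $d_n\geq(d-1)^nh^2$, so $\lambda\geq d-1$.

The adjoint of $B^*$ preserves nef classes, so (\ref{EQN:HODGE}) gives
$d_{n+m}\leq(2/h^2)d_nd_m$. Hence $d_n\geq\lambda^nh^2/2$, and $\sum d_n\zeta^n$
tends to infinity as $\zeta\uparrow1/\lambda$. The nef classes
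\[
\Big(\sum_n d_n\zeta^n\Big)^{-1}\sum_n\zeta^n(B^*)^nh
\]
have intersection $1$ with $h$. Any weak limit $\vartheta$ is a non-zero nef class
with $B^*\vartheta=\lambda\vartheta$. Let $\theta=\pi_*r^*\vartheta$, which is
also non-zero and nef. Then $\pi^*\theta=\lambda\vartheta+r^*\vartheta$. Applying
$\pi_*$ gives $\lambda\pi_*\vartheta=(d-1)\theta$, and applying $\pi_*r^*$ gives
\[
T\theta=\lambda\theta+\pi_*\vartheta=(\lambda+(d-1)/\lambda)\,\theta.
\]
An eigenvector with a different eigenvalue is orthogonal to $\theta$ and not
proportional to it, so it has negative square. This proves (a).

If $\lambda=d-1$, then $T\theta=d\theta$, so
$(\pi^*\theta-r^*\pi^*\theta)^2=2d\theta^2-2\,T\theta\cdot\theta=0$. This
difference is orthogonal to $h+r^*h$, hence it vanishes. Conversely, a class as in
(b) satisfies $T\theta=d\theta$. Then (a) and $\lambda\geq d-1$ give
$\lambda=d-1$.
\end{proof}

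\section{Computation of dynamical degree for very general curves}\label{SEC:GENERIC}

In this section $d\geq3$ and $N=d(d-1)$. We prove Theorem \ref{THM:GENERIC} in two
steps. In \S\ref{SUBSEC:STABLE} we compute $\lambda_1(C)$ assuming that the orbits
of the collapsed curves avoid the indeterminacy. In \S\ref{SUBSEC:TRAP} we show
that they do so for a very general curve.

Call $C$ {\em regular} if its equation contains the monomials $z^d$ and $w^d$, and
its discriminants with respect to $z$ and to $w$ both have $N$ distinct roots.
This is a Zariski open condition. A regular curve is smooth, is transverse to the
line at infinity, and misses the circular points. It has exactly $2N$ isotropic
tangent lines. Each of them meets $C$ at one point with multiplicity two and at
$d-2$ other points transversally.

\begin{defn}
A {\em chain} of length $n\geq0$ for a regular curve $C$ is a sequence
\[
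p_0,\ x_1,\ p_1,\ \ldots,\ x_n,\ p_n,
\]
where $x_i\in C$ and $p_{i-1},p_i$ are the two isotropic lines through $x_i$. We
require that $p_0$ be tangent to $C$ at a point other than $x_1$, and that
$x_{i+1}\neq x_i$. We call $C$ {\em stable} if no chain of positive length ends at
a line tangent to $C$.
\end{defn}

\noindent
The indeterminacy of $r$ lies over the isotropic tangencies. Once it is resolved,
some branches of $s$ collapse the exceptional curves to the points $(x_1,p_0)$.
The chains describe the orbits of these points.

\subsection{Equality for stable curves}\label{SUBSEC:STABLE}

\begin{prop}\label{PROP:STABLE}
If $C$ is stable, then $\lambda_1(C)=\rho_d$.
\end{prop}

\begin{proof}
We first resolve $r$. By (\ref{EQN:REFLECTION}), it is regular on the fiber of $S$
over any finite point where $t\neq0,\infty$. At a point at infinity we have
$z=\tau_0w+c_0+O(1/w)$ with $\tau_0\neq0$. There $r$ extends to the fiber by
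$c\mapsto2c_0-c$, so it is also regular.

Let $x$ be an isotropic tangency, with tangent line $p$. By symmetry we may assume
that $x$ is the origin, that $w$ is a local parameter, and that $z$ has a double
zero. Blow up the point $w=\tau=0$ of $S$, and then the point above it on the
strict transform of $\{\tau=0\}$. Let $E'_x,E''_x$ be the exceptional classes and
let $G$ be the class of a fiber of $S\to C$. The new fiber is a chain of three
curves with classes $G-E'_x$, $E'_x-E''_x$, and $E''_x$. Along them $\tau$ vanishes
to order $0$, $1$, and $2$, while $t$ vanishes to order $1$. So $r$ becomes regular
and reverses the chain:
\[
r^*E'_x=G-E''_x,\qquad r^*E''_x=G-E'_x.
\]
It follows that $r^*h$ has intersection $1$ with each of $G$, $E'_x$, and $E''_x$.
Since $(r^*h)^2=h^2$, we obtain
\[
r^*h=h+2NG-\sum_x(E'_x+E''_x).
\]

We now regard $p$ as a point of $\DP$. Near $(x,p)$ the map $\pi$ has degree two,
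and it pulls back the ideal $(\tau,c)$ of $p$ to $(\tau,w^2)$. Therefore
\[
\pi^*E_p=E'_x+E''_x+\sum_{x_1}E_{(x_1,p)},\qquad \pi_*(E'_x+E''_x)=2E_p,
\]
where $x_1$ ranges over the $d-2$ other points of $C$ on $p$. Also $\pi_*G=H$. If
the two isotropic lines $p,p'$ through $x_1\in C$ are both transverse to $C$ at
$x_1$, then $r$ is a local isomorphism from $(x_1,p)$ to $(x_1,p')$, and $\pi$ is
\'etale at both points. In that case $\pi_*r^*E_{(x_1,p)}=E_{p'}$.

Let $\bE_n=\sum E_{p_n}$, where the sum is over all chains of length $n$. Because
$C$ is stable, the preceding formulas give
\begin{align*}
TH&=(d+2N)H-2\bE_0, & T\bE_0&=4NH-2\bE_0+\bE_1,\\
T\bE_1&=(d-2)\bE_0+\bE_2, & T\bE_n&=(d-1)\bE_{n-1}+\bE_{n+1}\quad(n\geq2).
\end{align*}

The polynomial (\ref{EQN:CUBIC}) equals
$(\lambda-d+1)(\lambda+1)^2-2N\lambda(\lambda-1)$. It is negative at $\lambda=8$,
so $\rho=\rho_d>8$. Since $N\geq6$,
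\begin{equation}\label{EQN:RHO}
\rho-d+1=2N\,\frac{\rho(\rho-1)}{(\rho+1)^2}>2N\cdot\frac{56}{81}>\sqrt{8N}.
\end{equation}
Let
\[
\mu=\rho+\frac{d-1}{\rho},\qquad m=\frac{2\rho}{(\rho+1)^2},\qquad
\theta=H-m\sum_{n\geq0}\rho^{-n}\bE_n.
\]
For $n\geq1$ there are $2N(d-2)(d-1)^{n-1}$ chains of length $n$, and at most
$d(d-1)^{n-1}$ of them end at a given line. Hence
$\|\bE_n\|\leq\sqrt{2N}(d-1)^n$ for all $n\geq0$. As $m\rho<2$, the series
converges and $\|H-\theta\|<\sqrt{8N}/(\rho-d+1)$. This is less than $1$ by
(\ref{EQN:RHO}), so $\theta^2>0$.

Finally, $T\theta=\mu\theta$. The coefficients of $\bE_n$ for $n\geq1$ agree by the
definition of $\mu$. Those of $\bE_0$ agree because $m(\mu+2-(d-2)/\rho)=2$. Those
of $H$ agree when $\mu-d=2N(1-2m)$, that is, when
\[
\frac{(\rho-1)(\rho-d+1)}{\rho}=2N\,\frac{(\rho-1)^2}{(\rho+1)^2},
\]
and this is the equation defining $\rho$. The function $\lambda+(d-1)/\lambda$ is
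increasing for $\lambda\geq d-1$, so Proposition \ref{PROP:OPERATOR}(a) gives
$\lambda_1(C)=\rho$.
\end{proof}

\subsection{Trapping the orbits of the collapsed curves}\label{SUBSEC:TRAP}

\begin{lem}\label{LEM:TRAP}
Let $\epsilon\in\C$ be transcendental. The curve $z^d+w^d+zw=\epsilon$ is regular.
It has a tangent line $p_0=\{z=z_0\}$ such that no chain of positive length
starting at $p_0$ ends at a tangent line.
\end{lem}

\begin{proof}
The tangencies with the lines $z={\rm const}$ are given by
\[
z=-dw^{d-1},\qquad (-d)^dW^{d-1}+(1-d)W=\epsilon,\qquad\mbox{where } W=w^d.
\]
There are $N$ distinct solutions, all with $w\neq0$. At such a point $z$ determines
$w^{d-1}$ and $(1-d)w^d=\epsilon-z^d$, hence it determines $w$. So there are $N$
distinct tangent lines. By the symmetry in $z$ and $w$, the curve is regular.

Extend the $\epsilon$-adic valuation of $\Q(\epsilon)$ to a real valuation $v$ on
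$\C$, with $v(\epsilon)=1$. Its residue field has characteristic zero. One of the
roots $W$ has $v(W)=1$. It gives a tangent line $z=z_0$ with $v(z_0)=(d-1)/d$. An
isotropic line on which one coordinate equals $p$ meets the curve where the other
coordinate is a root of
\begin{equation}\label{EQN:FIBER}
U^d+pU+(p^d-\epsilon).
\end{equation}
For $p=z_0$, the Newton polygon shows that all the roots have valuation $1/d$.

Let $k_n=1/(d(d-1)^{n-1})$. We claim that in any chain starting at $p_0$, the
coordinate $p$ that is constant on $p_n$ has valuation $k_n$, while the other
coordinate of $x_n$ has valuation $(d-1)k_n$. We have just checked this for $n=1$.
Suppose that it holds for $n$. The constant term of (\ref{EQN:FIBER}) has valuation
at least $dk_n$. Since $d\geq3$, exactly one root has valuation at least
$(d-1)k_n$, and this root corresponds to $x_n$. The other $d-1$ roots have
valuation $k_{n+1}$. They satisfy $U^{d-1}=-p$ to leading order, so they are
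distinct. This proves the claim for $n+1$, and it shows that $p_n$ is not tangent.
\end{proof}

Lemma \ref{LEM:TRAP} controls only one of the collapsed curves, but irreducibility
takes care of the others.

\begin{proof}[Proof of Theorem \ref{THM:GENERIC}]
Let $\mathcal U$ be the space of regular curves. Let $\mathcal W$ be the space of
triples $(C,x_0,x_1)$ such that $C\in\mathcal U$, a line $p_0=\{z={\rm const}\}$ is
tangent to $C$ at $x_0$, and $x_1\neq x_0$ is another point of $C\cap p_0$. The map
$\mathcal W\to\mathcal U$ is finite and surjective. For fixed $x_0,x_1$, these
conditions are three independent linear equations on the equation of $C$. Thus
$\mathcal W$ is open in a projective bundle over an irreducible variety, and it is
irreducible.

Let $\mathcal W_n\subset\mathcal W$ be the set where some chain of length between
$1$ and $n$ that begins with $p_0,x_1$ ends at a tangent line. This set does not
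change if we allow $x_{i+1}$ to be any point of the divisor $p_i\cdot C-x_i$. Such
sequences of a given length form a finite cover of $\mathcal W$, and tangency is a
closed condition. So $\mathcal W_n$ is Zariski closed. By Lemma \ref{LEM:TRAP} it is
a proper subset, and hence its image in $\mathcal U$ is a proper subvariety.

Every regular curve outside these images, and outside the analogous subvarieties
with $z$ and $w$ exchanged, is stable. Proposition \ref{PROP:STABLE} completes the
proof.
\end{proof}

\section{Restricting an invariant class to the isotropic lines}\label{SEC:LOCAL}

We return to an arbitrary irreducible curve, and we assume in this section that
$\lambda_1(C)=d-1$. By Proposition \ref{PROP:OPERATOR}(b), there is a nef class
\[
\theta=H-\sum_qm_qE_q\qquad\mbox{with}\qquad r^*\pi^*\theta=\pi^*\theta.
\]
The multiplicities $m_q$ are non-negative, and they do not increase when we pass to
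an infinitely near point. We derive three constraints on them. Each one remains
true with the roles of $z$ and $w$ exchanged.

\subsection{An invariant function on valuations}

By a {\em valuation} we mean a positive multiple of the order of vanishing along a
curve in some model. Let $Y$ be a blow-up of $\DP$ and let $v$ be a valuation of
$K$. We set
\[
\phi_Y(v)=\sum_qm_q\,v(\mm_q),
\]
where $q$ ranges over the finitely many points, on $Y$ or infinitely near, at which
$v$ is centered. We write $\phi$ when $Y=\DP$.

For a point $y$ on a smooth curve $\Gamma\subset Y$, let $n(\Gamma,y)$ be the sum of
$m_q$ over $y$ and the points infinitely near to $y$ that lie on $\Gamma$. Since
$\theta$ is nef on every strict transform of $\Gamma$,
\begin{equation}\label{EQN:BUDGET}
\sum_{y\in\Gamma}n(\Gamma,y)\leq\theta_Y\cdot\Gamma.
\end{equation}

\begin{lem}\label{LEM:MONOMIAL}
Let $(f,g)$ be local coordinates at $y$, let $\Gamma=\{f=0\}$, and let $v$ be
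monomial in $(f,g)$ with positive weights $(i,j)$. Then
$\phi_Y(v)\leq j\,n(\Gamma,y)$, and $\phi_Y(v)$ tends to $j\,n(\Gamma,y)$ as
$i\to\infty$.
\end{lem}

\begin{proof}
On each toric blow-up of $y$, the class $\theta$ has non-negative intersection with
the exceptional curves. This says that $\phi_Y$ is a concave function of $(i,j)$. It
is non-negative, so it is non-decreasing in $i$. For $i=kj$ with $k$ an integer, it
is $j$ times the sum of the first $k$ multiplicities along $\Gamma$.
\end{proof}

Let $I=\{\tau=0\}$ and $J=\{\tau=\infty\}$ be the two lines in $\DP$ formed by the
isotropic lines. They meet at the point $o$ that represents the line at infinity.
Define
\begin{equation}\label{EQN:PSI}
\Psi(v)=\tfrac12v(\tau)-\min(0,v(\tau),v(c))-\phi(v).
\end{equation}
The first two terms are the value of $v$ on the divisor $\frac12(I+J)$. Therefore
the divisor $\Theta_Y=\sum_F\Psi(\ord_F)F$ represents $\theta_Y$ on each model $Y$.
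For a valuation $v$ of $L$ we set $\Psi(v)=\Psi(v|_K)$. In the same way, these
numbers define divisors that represent $\pi^*\theta$.

\begin{lem}\label{LEM:INVARIANT}
The function $\Psi$ on the valuations of $L$ is invariant under $r$.
\end{lem}

\begin{proof}
Consider the model $\tC\times\PP^1$ of $L$ with fiber coordinate $\tau/t$. There $r$
is regular and preserves each fiber. Since $\pi$ is finite, the only horizontal
curves with $\Psi\neq0$ are $\{\tau=0\}$ and $\{\tau=\infty\}$. Both have
$\Psi=\frac12$, and $r$ exchanges them. So on any higher model, the divisor with
coefficients $\Psi-\Psi\circ r$ is exceptional. It is numerically trivial because
$\pi^*\theta$ is invariant. Hence it is zero.
\end{proof}

\subsection{The isotropic lines}

For $p,q\in\C$, let $n(p)$ be $n(I,\cdot)$ at the point $\{z=p\}$ of $I$, and let
$n'(q)$ be $n(J,\cdot)$ at the point $\{w=q\}$ of $J$. Let $\nu=n(I,o)$ and
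$\nu'=n(J,o)$. By (\ref{EQN:BUDGET}),
\begin{equation}\label{EQN:BETA}
0\leq\nu\leq\beta:=1-\sum_{p\in\C}n(p),\qquad
0\leq\nu'\leq\beta':=1-\sum_{q\in\C}n'(q).
\end{equation}
Define $\alpha:\PP^1\to\R$ by $\alpha(p)=1-n(p)$ for $p\in\C$ and
$\alpha(\infty)=-\nu$. Define $\alpha'$ similarly. For $x\in\tC$, let $e_z$ and
$e_w$ be the ramification indices at $x$ of $z,w:\tC\to\PP^1$.

\begin{lem}\label{LEM:BALANCE}
At every $x\in\tC$ we have
\begin{equation}\label{EQN:BALANCE}
e_z\,\alpha(z(x))=e_w\,\alpha'(w(x)).
\end{equation}
\end{lem}

\begin{proof}
For $j\in\Z$, let $v_{x,j}$ be the valuation of $L$ given by
\[
v_{x,j}\Big(\sum_if_i\tau^i\Big)=\min_i\,(\ord_xf_i+ij),\qquad f_i\in\C(C).
\]
The reflection sends $v_{x,j}$ to $v_{x,\,2\ord_xt-j}$.

Let $j$ be large and recall that $c=z-\tau w$. If $z(x)=p$ is finite, then
$v_{x,j}|_K$ is monomial in $(\tau,c-p)$ with weights $(j,e_z)$. If $z(x)=\infty$,
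it is monomial in $(\tau/c,1/c)$ with weights $(j+e_z,e_z)$. In both cases Lemma
\ref{LEM:MONOMIAL} gives, as $j\to\infty$,
\[
\Psi(v_{x,j})=j/2+e_z\alpha(z(x))-\ord_x(dz)-1+o(1).
\]
By symmetry,
\[
\Psi(v_{x,-j})=j/2+e_w\alpha'(w(x))-\ord_x(dw)-1+o(1).
\]
Now use $\ord_xt=\ord_x(dz)-\ord_x(dw)$ and Lemma \ref{LEM:INVARIANT}.
\end{proof}

\begin{lem}\label{LEM:CUSP}
Suppose that $0<n(p)<\frac12$. Then there is at most one $q\in\C$ with $(p,q)\in C$
and $n'(q)=0$.
\end{lem}

\begin{proof}
Write $n=n(p)$ and let $x\in\tC$ lie over such a point $(p,q)$. By
(\ref{EQN:BALANCE}), $e_w=(1-n)e_z$. Let $j=2\ord_xt=2ne_z$, so that $0<j<e_z$. Let
\[
\hat c=c-p+q\tau=(z-p)-\tau(w-q).
\]
The valuation $v_{x,0}|_K$ is centered on the line $\{\hat c=0\}$, so it has
$\Psi=0$. Its reflection $v=v_{x,j}|_K$ is monomial in $(\tau,\hat c)$ with weights
$(j,e_z)$, since $j+e_w>e_z$. From $\Psi(v)=0$ we obtain $\phi(v)=j/2=ne_z$.

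Let $Y$ be the blow-up of the point $\{z=p\}$ of $\DP$, which has multiplicity
$m\leq n$. Let $F$ be the exceptional curve. Then $v$ is centered at the point
$y_q\in F$ with local coordinates $(\tau,\hat c/\tau)$, and it has weights
$(j,e_z-j)$ there. By Lemma \ref{LEM:MONOMIAL},
\[
ne_z=mj+\phi_Y(v)\leq nj+(e_z-j)\,n(F,y_q).
\]
Thus $n(F,y_q)\geq n$. Distinct $q$ give distinct points $y_q$, and
$\theta_Y\cdot F=m\leq n$. So (\ref{EQN:BUDGET}) allows only one of them.
\end{proof}

\subsection{Branches tangent to the line at infinity}

Here we follow an infinite orbit of billiards in the model curve of a branch.

\begin{lem}\label{LEM:INFINITY}
Let $\tau_0\in\C$. Suppose that at some $x\in\tC$ the functions $y=z-\tau_0w$ and
$w$ have poles of orders $a$ and $b$, with $0<a<b$.
\begin{enumerate}
\item[(a)] If $\tau_0=0$, then $\nu=1$.
\item[(b)] If $\tau_0\neq0$ and $2a>b$, then $\nu'\geq a/b$.
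\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma=a/b$, $\hat\tau=\tau-\tau_0$, and $\xi=\hat\tau w/y$. Then
$c=y-\hat\tau w=y(1-\xi)$. Say that a valuation $v$ of $L$ has {\em type}
$\xi_0\in(0,1]$ if it restricts to $\ord_x$ on $\C(C)$ and $v(\xi-\xi_0)>0$. We
describe how the two halves of the billiard act on types.

We have $t=\tau_0+dy/dw$, and $dy/dw$ equals $\gamma y/w$ to leading order. By
(\ref{EQN:REFLECTION}), the reflection sends type $\xi_0$ to type $\iota(\xi_0)$,
where
\[
\iota(\xi_0)=\gamma^2/\xi_0\ \mbox{ in case (a)},\qquad
\iota(\xi_0)=2\gamma-\xi_0\ \mbox{ in case (b)}.
\]
In both cases $\iota$ is decreasing and maps $(\gamma,1]$ into $(0,\gamma)$.

Next let $v$ have type $\xi_0\in(0,\gamma)$. Choose a formal parameter $\epsilon$ at
$x$ with $w=\epsilon^{-b}$. In the completion of $L$ at $v$, we look for a second
point of the same branch on the line $(\tau,c)$, with parameter $\epsilon/U$ for a
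unit $U$. After division by $y$, the equation for $U$ reduces in the residue field
to
\[
U^a-\xi_0U^b=1-\xi_0.
\]
For $U>0$ the left side increases until $U^{b-a}=\gamma/\xi_0>1$, and then it
decreases to $-\infty$. So besides $U=1$ there is a simple root $U_0$ on the
decreasing part. By Hensel's lemma it lifts, and the new point defines another
$K$-embedding of $L$ in the completion. We obtain a valuation with the same
restriction to $K$ as $v$ and with type $\xi_0'=\xi_0U_0^{b-a}$. The equation shows
that $\gamma<\xi_0'<1$ and that $\Lambda(\xi_0')=\Lambda(\xi_0)$, where
\[
\Lambda(\xi)=\xi^a(1-\xi)^{b-a}.
\]
The function $\Lambda$ increases on $(0,\gamma)$ and decreases on $(\gamma,1)$, so
$\xi_0\mapsto\xi_0'$ is decreasing.

Let $v_1$ be the order along the fiber of $S$ over $x$. It has type $1$. Its
restriction to $K$ is $(b-a)$ times the order along $\{\hat\tau=0\}$, so
$\Psi(v_1)=\frac12v_1(\tau)$. Applying the two steps alternately gives valuations
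$v_1,v_2,\ldots$ of types $1=\xi_1>\xi_2>\cdots>\gamma$. They all have the same
value of $\Psi$, by Lemma \ref{LEM:INVARIANT}.

Let $u$ be the monomial valuation of $K$ with $u(\hat\tau)=b-a$ and $u(c)=-a$. It is
a multiple of $\ord_F$ for a curve $F$ in a blow-up $Y$ of $o$ that is toric in
$(\hat\tau,c)$. For $k\geq2$, the restriction $u_k=v_k|_K$ agrees with $u$ on
$\hat\tau$ and $c$. The residue of $\hat\tau^ac^{b-a}$ at $u_k$ is a fixed non-zero
multiple of $\Lambda(\xi_k)$. Hence the $u_k$ are centered at pairwise distinct
points $y_k$ in the open orbit of $F$, and
\begin{equation}\label{EQN:DROP}
\Psi(v_1)=\Psi(u_k)=\Psi(u)-\phi_Y(u_k).
\end{equation}

We claim that $\phi_Y(u_k)\to0$. Consider the square of the invariant area form,
\[
\Omega=\tau^{-3}(d\tau\wedge dc)^{\otimes2}
=\tau^{-3}(t-\tau)^2(d\tau\wedge dw)^{\otimes2}.
\]
The second expression shows that $r^*\Omega=\Omega$. For $v=g\ord_D$, let
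$\mathcal A(v)=g(1+\frac12\ord_D\Omega)$ be the log discrepancy. It is unchanged by
$r$ and, by the ramification formula, by restriction from $L$ to $K$. So
$\mathcal A(u_k)$ does not depend on $k$. Near $y_k$ the divisor of $\Omega$ on $Y$
is a multiple of $F$, and the value of $u_k$ on it also does not depend on $k$. By
the formula for the canonical divisor of a blow-up, the sums $\sum_qu_k(\mm_q)$ over
the successive centers of $u_k$, starting at $y_k$, are therefore bounded. Thus
$\phi_Y(u_k)=O(m_{y_k})$. This proves the claim, since $\sum m_q^2<\infty$.

Now (\ref{EQN:DROP}) gives $\Psi(u)=\frac12v_1(\tau)=\frac12u(\tau)$. By
(\ref{EQN:PSI}), this means that $\phi(u)=a$. In the local coordinates
$(\hat\tau/c,1/c)$ at $o$, the valuation $u$ has weights $(b,a)$. Lemma
\ref{LEM:MONOMIAL} applied to $J=\{1/c=0\}$ gives $a\leq b\nu'$. If $\tau_0=0$, we
can also apply it to $I=\{\hat\tau/c=0\}$, which gives $a\leq a\nu$.
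\end{proof}

\section{Curves of minimal dynamical degree}\label{SEC:MINIMAL}

We prove Theorem \ref{THM:MINIMAL}. In \S\ref{SUBSEC:EXAMPLES} we check that conics
and spirals have $\lambda_1=d-1$. In \S\ref{SUBSEC:FLAT} we read
(\ref{EQN:BALANCE}) as an equality of flat structures on $\tC$. We then treat
separately the cases in which $z$ and $w$ do and do not have a common function.

\subsection{Conics and spirals}\label{SUBSEC:EXAMPLES}

\begin{lem}\label{LEM:PENCIL}
Suppose that there is a non-constant $f\in K$ such that $f$ and $f\circ r$ are
algebraically dependent in $L$. Then $\lambda_1(C)=d-1$. Such an $f$ exists for
every conic and every spiral.
\end{lem}

\begin{proof}
Let $\theta\in\HH(K)$ be the nef class of a fiber of $f$. The classes $\pi^*\theta$
and $r^*\pi^*\theta$ are pulled back from the same curve, so they are proportional.
They are equal because $r$ is an involution. Proposition \ref{PROP:OPERATOR}(b)
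applies.

For a conic, let $Q(\tau,c)=0$ be the dual conic and let $f=Q/\tau$. In $L$ we have
$f=g(x)(\tau-t)^2/\tau$ for some $g\in\C(C)$, and this is invariant under $r$.

For the spiral $z^a=kw^b$, let $\xi=\tau w/z=(b/a)\tau/t$. Then
$f=\tau^bc^{a-b}=k\,\xi^b(1-\xi)^{a-b}$. Since $\xi\circ r=(b/a)^2/\xi$, both $f$ and
$f\circ r$ are functions of $\xi$.
\end{proof}

\subsection{Flat structures}\label{SUBSEC:FLAT}

For the converse, we assume that $\lambda_1(C)=d-1$ and keep the notation of
\S\ref{SEC:LOCAL}. Let $\sigma=\beta-\nu\geq0$ and $\sigma'=\beta'-\nu'\geq0$. Note
that $\sum_{p\in\PP^1}(1-\alpha(p))=2-\sigma$. The Riemann--Hurwitz formula gives
\begin{equation}\label{EQN:RH}
\sum_{x\in\tC}\big(e_z\alpha(z(x))-1\big)=2\,{\rm genus}(\tC)-2+\sigma\deg z.
\end{equation}
By (\ref{EQN:BALANCE}), it follows that $\sigma\deg z=\sigma'\deg w$.

We also have $\beta=0$ if and only if $\beta'=0$. Indeed, if $\beta=0$, then
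$\sigma=\nu=0$. So $\sigma'=0$ and $\alpha\geq0$ everywhere. Then
(\ref{EQN:BALANCE}) at a pole of $w$ gives $\nu'=0$.

\begin{lem}\label{LEM:POLES}
Suppose that $n<1$ and $n'<1$ everywhere on $\C$. Then $z$ and $w$ have the same
poles on $\tC$, and $e_z/e_w=\deg z/\deg w$ at each of them.
\end{lem}

\begin{proof}
The functions $\alpha,\alpha'$ are positive at finite points and non-positive at
$\infty$, so (\ref{EQN:BALANCE}) shows that the poles agree. It suffices to see that
$e_z/e_w$ is the same at all poles. If $\nu>0$, it equals $\nu'/\nu$. If $\nu=0$,
then $\nu'=0$, and Lemma \ref{LEM:INFINITY}(a) and its symmetric version give
$e_z=e_w$.
\end{proof}

Call the weights $n,n'$ {\em finite} if they have finite support and rational
values. In that case, let $M$ be the least common denominator of the $n(p)$. Let $Z$
be the cyclic cover of degree $M$ of the $z$-line on which
\[
\eta=\prod_p(z-p)^{-n(p)}\,dz
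\]
is single-valued. Define $M'$, $Z'$, and $\eta'$ in the same way from $n'$ and $w$.
Let $\widehat C$ be a connected finite cover of $\tC$ to which $z$ and $w$ lift as
maps to $Z$ and $Z'$.

\begin{lem}\label{LEM:FLAT}
If the weights are finite, then $\eta=k\eta'$ on $\widehat C$ for some $k\in\C^*$.
\end{lem}

\begin{proof}
As a multivalued form on $\tC$, $\eta$ has order $e_z\alpha(z(x))-1$ at $x$, except
at the poles of $z$, where one subtracts $e_z\sigma$. If $\sigma=0$, then
$\sigma'=0$. If $\sigma>0$, then $\sigma'>0$, Lemma \ref{LEM:POLES} applies, and
$e_z\sigma=e_w\sigma'$ at the poles. In either case (\ref{EQN:BALANCE}) shows that
$\eta/\eta'$ has no zeros or poles.
\end{proof}

\begin{lem}\label{LEM:HALF}
Suppose that $\beta=0$ and that $n,n'$ take values in $\frac12\Z$. Then $C$ is a
conic or a spiral.
\end{lem}

\begin{proof}
Either $n=1$ at one point, or $n=\frac12$ at two points. After an affine change of
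$z$, we can write $z=\zeta$ or $z=\zeta+1/\zeta$, with $\eta$ a constant multiple of
$d\zeta/\zeta$. We write $w$ in terms of $\zeta'$ in the same way. By Lemma
\ref{LEM:FLAT}, $d\zeta/\zeta$ and $d\zeta'/\zeta'$ are proportional, and their
residues show that the ratio is rational. Hence $C$ is parameterized by $\zeta=U^a$,
$\zeta'=kU^b$, for some non-zero coprime integers $a,b$.

If $z=\zeta$ and $w=\zeta'$, then $C$ is a spiral. Otherwise $z$ and $w$ have a
common pole, with orders in the ratio $|a|:|b|$. Since $\nu=\nu'=0$, Lemma
\ref{LEM:INFINITY}(a) gives $|a|=|b|=1$. Then $z$ and $w$ are linear combinations of
$1$, $U$, and $1/U$, so $C$ is a conic.
\end{proof}

Following \cite{MOC,KRI}, we say that $C$ {\em has a core} if the subfield
$\C(z)\cap\C(w)$ of $\C(C)$ is larger than $\C$. Consider the bipartite graph whose
vertices are the points of the $z$-sphere and of the $w$-sphere, with an edge from
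$z(x)$ to $w(x)$ for each $x\in\tC$. We call its connected components {\em orbits}.

\subsection{Case I: Curves with a core}

\begin{prop}\label{PROP:CORE}
If $\lambda_1(C)=d-1$ and $C$ has a core, then $C$ is a conic or a spiral.
\end{prop}

\begin{proof}
By L\"uroth's theorem, $\C(z)\cap\C(w)=\C(R)$ for some $R=P(z)=Q(w)$. We normalize
so that $P(\infty)=\infty$. The Galois group of the Galois closure of $\C(C)/\C(R)$
is generated by the stabilizers of $z$ and of $w$. Therefore each fiber of $R$ gives
a single orbit. By (\ref{EQN:BALANCE}) there is a function $\alpha_0\leq1$ on
$\PP^1$ such that
\[
\alpha(p)=e_P(p)\,\alpha_0(P(p)),\qquad \alpha'(q)=e_Q(q)\,\alpha_0(Q(q)),
\]
where $e_P,e_Q$ are the ramification indices. Let $\sigma_0=2-\sum(1-\alpha_0)$.
Formula (\ref{EQN:RH}), applied to $R$ and to $z$, gives
$\sigma_0\deg R=\sigma\deg z$. So $\sigma_0\geq0$.

Since $\alpha_0(\infty)\leq0$, the set
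$\mathcal B=\{y\in\C:\alpha_0(y)\leq\frac12\}$ has at most two points. It contains
every finite critical value of $P$ and of $Q$. It also contains $Q(\infty)$, if that
value is finite.

If $\mathcal B$ has at most one point, we may assume that $\mathcal B\subset\{0\}$.
Then $P$ and $Q$ are branched only over $0$ and $\infty$, and they send $\infty$ to
one of these values. So they are constant multiples of $(z-p)^a$ and $(w-q)^b$, and
$C$ is a spiral.

If $\mathcal B$ has two points, then $\sigma_0=0$, and $\alpha_0$ equals $\frac12$ on
$\mathcal B$, $0$ at $\infty$, and $1$ elsewhere. Hence $\sigma=\nu=0$, and $n,n'$
take values in $\frac12\Z$. Lemma \ref{LEM:HALF} applies.
\end{proof}

\subsection{Case II: Curves without a core}

In the next three lemmas we assume that $C$ has no core.

\begin{lem}\label{LEM:FINITE}
The weights are finite.
\end{lem}

\begin{proof}
Suppose first that $n'(q)=1$ for some $q$. Then $\alpha'$ vanishes at $q$ and
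$\infty$ and equals $1$ elsewhere, and the assertion follows from
(\ref{EQN:BALANCE}). The same holds if $n(p)=1$ for some $p$. So we may assume that
Lemma \ref{LEM:POLES} applies.

We claim that every orbit of finite points is infinite. Let $V$ be a finite one. By
(\ref{EQN:BALANCE}), the values of $\alpha$ and $\alpha'$ on $V$ are proportional to
positive integers $k_p$ and $k'_q$, and the function
\[
\prod_{p\in V}(z-p)^{k_p}\Big/\prod_{q\in V}(w-q)^{k'_q}
\]
has no zeros or poles at the finite points of $\tC$. By Lemma \ref{LEM:POLES}, its
orders at the remaining points all have the same sign. Hence it is constant, and $C$
has a core. This proves the claim.

Only finitely many edges have $e_z\neq e_w$. Remove them. Each orbit of finite points
is cut into finitely many pieces, at least one of which is infinite. The weight is
constant on each piece. It vanishes on the infinite pieces by (\ref{EQN:BETA}), and
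there are only finitely many finite pieces. So the support is finite. Applying
(\ref{EQN:BALANCE}) along the removed edges shows that the values are rational.
\end{proof}

The next two lemmas use the same principle. A form constructed canonically from
$\eta$ on $Z$ has the same pull-back to $\widehat C$ as the form constructed from
$k\eta'$ on $Z'$. Suppose that two such forms are eigenvectors for the deck groups
of $Z$ and $Z'$. Then the $MM'$-th power of their ratio lies in $\C(z)\cap\C(w)$, so
the ratio must be constant. (Compare with \cite{HI}.)

\begin{lem}\label{LEM:LOG}
If $\beta=0$, then $M\leq2$ and $M'\leq2$.
\end{lem}

\begin{proof}
Suppose that $M\geq3$. The poles of $\eta$ on $Z$ are simple and lie over $\infty$.
Their residues are the negatives of the $M$-th roots of unity. There is a
complex-valued function $g$ on $Z$, unique up to a constant, that is harmonic away
from these poles and equals $({\rm Res}\,\eta)\log|\epsilon|^2+O(1)$ near each of
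them, in a local parameter $\epsilon$. This construction commutes with pull-back.
Therefore $\partial g$ and $\partial\bar g$ are meromorphic forms to which the
principle applies. Their residues are complex conjugate to each other, and they are
not proportional because $M\geq3$. This is a contradiction. The same argument
applies to $M'$.
\end{proof}

\begin{lem}\label{LEM:EXACT}
If $\beta>0$, then each of $n$ and $n'$ is supported on at most one point.
\end{lem}

\begin{proof}
We may assume that $n\neq0$, so that $0<\beta<1$ and $M>1$. The poles of $\eta$ on
$Z$ lie over $\infty$, where $\eta=z^{\beta-1}(1+O(1/z))\,dz$. They have no residues.
So $\eta$ has a class in $H^1(Z,\C)$, which we write as $[\omega_1]+[\bar\omega_2]$
with $\omega_1,\omega_2$ holomorphic. The same applies to $\eta'$, since $\beta'>0$.
The forms $\omega_i$ commute with pull-back and are eigenvectors for the deck groups.
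By the principle, $\omega_i/\eta$ is constant. As $\eta$ has poles, $\omega_i=0$.

Thus $\eta=d\Phi$ for a rational function $\Phi$ on $Z$. We choose the constant of
integration so that the deck group acts on $\Phi$ by the same character as on $\eta$.
Then $\Phi^M$ is a polynomial in $z$ of degree $M\beta$. If $n(p)>0$, each point of
$Z$ over $p$ has a non-trivial stabilizer, so $\Phi$ vanishes there. Hence $\Phi^M$
has a zero of order $M(1-n(p))$ at $p$. If there are $l$ such points, then
\[
\beta\geq\sum_{n(p)>0}(1-n(p))=l-1+\beta,
\]
and $l\leq1$. The proof for $n'$ is the same.
\end{proof}

\begin{prop}\label{PROP:NO_CORE}
If $\lambda_1(C)=d-1$ and $C$ has no core, then $C$ is a conic or a spiral.
\end{prop}

\begin{proof}
If $\beta=0$, this follows from Lemmas \ref{LEM:FINITE}, \ref{LEM:LOG}, and
\ref{LEM:HALF}. Suppose that $\beta>0$. By Lemma \ref{LEM:EXACT}, we can translate so
that $\eta=z^{\beta-1}dz$ and $\eta'=w^{\beta'-1}dw$. Integrating the identity of
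Lemma \ref{LEM:FLAT} gives
\[
z^\beta=k_1w^{\beta'}+k_0
\]
on $\widehat C$, with $k_1\neq0$. If $k_0=0$, or $\beta=1$, or $\beta'=1$, then $C$ is
a spiral. Otherwise we rescale $z$ and $w$ to obtain $z^\beta+w^{\beta'}=1$, with
$\beta,\beta'<1$.

By (\ref{EQN:BETA}), $\nu,\nu'<1$. So Lemma \ref{LEM:INFINITY}(a) gives $e_z=e_w$ at
the poles, which means that $\beta=\beta'$. Write $\beta=i/j$ in lowest terms. Then
$C$ is the image of the Fermat curve:
\[
z=U^j,\qquad w=V^j,\qquad U^i+V^i=1.
\]

Suppose that $\beta<\frac12$. On a branch at infinity we have
$z=\tau_0w(1-\frac jiV^{-i}+\cdots)$ with $\tau_0\neq0$. The pole orders of
$z-\tau_0w$ and $w$ are in the ratio $1-\beta>\frac12$. Lemma \ref{LEM:INFINITY}(b)
gives $\nu'\geq1-\beta>\beta'$, contrary to (\ref{EQN:BETA}).

Suppose that $\beta>\frac12$. Then $i\geq2$ and $0<n(0)=1-\beta<\frac12$. For each
$i$-th root of unity $q$, the point $(0,q)$ lies on $C$ and $n'(q)=0$. This
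contradicts Lemma \ref{LEM:CUSP}.

Hence $\beta=\frac12$, and $C$ is the parabola $\sqrt z+\sqrt w=1$.
\end{proof}

\subsection{Conclusion and consequences}

\begin{proof}[Proof of Theorem \ref{THM:MINIMAL}]
Combine Lemma \ref{LEM:PENCIL} with Propositions \ref{PROP:CORE} and
\ref{PROP:NO_CORE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:REAL}]
A real curve is invariant under $(z,w)\mapsto(\bar w,\bar z)$, so $\deg z=\deg w$. For
a spiral this means that $|a|=|b|=1$, and then $d\leq2$.

For smoothness, we may assume that $a>|b|$. If $b>0$, the closure of $z^a=kw^b$ is
singular at the origin when $b\geq2$, and at infinity when $a-b\geq2$. If $b<0$, it is
singular at infinity. So a smooth spiral is a conic.
\end{proof}

\begin{cor}\label{COR:PENCIL}
There is a non-constant $f\in K$ with $f$ and $f\circ r$ algebraically dependent if
and only if $C$ is a conic or a spiral. In particular, if $C$ is real and its billiard
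has a non-constant rational first integral on the space of lines, then $C$ is a conic.
\end{cor}

\begin{proof}
This follows from Lemma \ref{LEM:PENCIL}, Theorem \ref{THM:MINIMAL}, and Corollary
\ref{COR:REAL}.
\end{proof}

\begin{question}
Theorem \ref{THM:MINIMAL} gives no estimate for the excess of $\lambda_1(C)$ over
$d-1$. What is the infimum of $\lambda_1(C)$ over the curves of degree $d$ that are
neither conics nor spirals?
\end{question}

\begin{question}
The degree growth in Corollary \ref{COR:REAL} need not be visible on the real phase
space; compare with \cite{MON}. Does billiards in every convex algebraic oval other
than an ellipse have positive topological entropy?
\end{question}

\end{document}
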